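# A Bit Is Nearly Enough: Learning Proportional Linear Ranking Rules from One or Two Comparisons per Voter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear ranking rule satisfies *long-run individual proportionality (IP)* if every voter type agrees with at least its population share of the rule's pairwise decisions. Baharav, Boehmer, Flanigan, and Wittmann proved that the angular mean has this property when all scoring vectors are known and items are spherically symmetric. They asked what remains possible with less information, such as the pooled comparisons used in AI alignment.

We show that in high dimension $d$, both assumptions can be dropped at almost no cost. For every item distribution in their model, *one* anonymous comparison from each of $O(d^3)$ voters yields a fixed linear rule that gives all types a $1-O(1/\sqrt d)$ fraction of their entitlements. This rate is optimal, and the guarantee extends to groups of similar voters. *Two* comparisons per voter give a $1-\varepsilon$ fraction for every $\varepsilon>0$, with failure probability as low as $e^{-\Omega(d)}$. Both results rest on a distribution-free concentration theorem for random perturbations of a linear rule.

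## 1 Introduction

Reward models and allocation policies are chosen once and then used many times. If such a rule is fitted to a divided population, it can overrule the same people in decision after decision. Feffer, Heidari, and Lipton [2] showed that this happens when voters' linear scoring vectors are averaged.

Baharav et al. [1] found a remedy. Under the *angular mean* of the scoring vectors, a voter type with population share $\alpha$ agrees with at least an $\alpha$ fraction of the resulting pairwise decisions. They present this as a best-case benchmark: it takes every voter's scoring vector as input, and it is proved for spherically symmetric item distributions.

Alignment pipelines are far from this benchmark. They collect comparisons from many annotators and discard who said what, so each voter effectively contributes one bit. The items are embeddings with no particular symmetry. The main question left open in [1] is how much proportionality such pipelines can retain.

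There is reason for pessimism. A population split evenly between two opposite views answers every comparison like a fair coin, so pooled data does not reveal what the two views are [3]. A proportional rule would have to protect voters whose preferences it cannot see.

> **Research Question:** *How much must we learn from each voter to choose one fixed linear rule that is proportional to all voter types, whatever the item distribution?*

### 1.1 Approach, Contributions, and Related Work

Our learners estimate which rule, if any, a majority supports, and then move a calibrated distance away from it in a random direction. The randomness is used once. The deployed rule is an ordinary scoring vector, and the guarantees hold for that vector with high probability. The table lists the best achievable *IP level*, the smallest fraction of its entitlement that any type receives.

| Data per voter | Learner | Worst-case IP level |
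|---|---|---|
| One comparison | Deterministic in the answer frequencies | $0$ |
| One comparison | Randomized, constant failure probability | $1-\Theta(1/\sqrt d)$ |
| Two comparisons | Randomized, failure probability $e^{-\Omega(d)}$ | $1-\varepsilon$ for every $\varepsilon>0$ |

**Contribution 1: Pooled data is nearly enough.** Theorem 3.1 attains the second row for every item distribution. It covers all types simultaneously, including those too small to appear in the sample. It also protects groups whose members are only approximately alike. Proposition 2.3 gives the matching lower bound.

**Contribution 2: Protecting voters without seeing them.** Theorem 3.2 shows that any linear rule can be randomly changed on at most an $r\le 1/2$ fraction of comparisons so that any given voter agrees with nearly an $r$ fraction of the result, except with probability exponentially small in $d$. As a consequence, a type of weight $\alpha$ can be guaranteed agreement of order $\alpha^{O(1/d)}$ with no preference data at all. This is tight for every item distribution, up to constants (Corollary 3.5).

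**Contribution 3: A second comparison closes the gap.** Theorem 4.1 attains the third row. Under spherical symmetry, we also show that a simple two-comparison loss recovers the guarantee of the angular mean in every dimension, up to an additive $\varepsilon$ (Theorem 4.2).

**Related Work.** Closest to us is the work of Ge, Halpern, Kehne, and Vorobeychik [3]. They show that one comparison per voter identifies the mean scoring vector and that two identify the whole voter distribution. Their estimators use uniformly random query directions, and their objectives concern cardinal utilities for selected candidates. We use comparisons drawn from the deployment distribution and make no attempt to recover the voter distribution. Other limitations of pooled reward learning appear in [4, 5]. Work on proportional rank aggregation [6, 7, 8] takes full rankings as input and may output any ranking.

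Several of our ingredients are classical. Lemma 3.3 combines the use of Borsuk's theorem for widths [9] with the $M^*$ bound [10, 11]. The usual way to make halfspaces under a general distribution behave as on the sphere is Forster's transform [12]. We take a different route because we need control at a prescribed distance from a prescribed rule. Our support scores adapt the maximin voting rule, and their two-comparison version uses the smallest nontrivial case of Bondy's theorem [13].

## 2 Model & Preliminaries

Throughout, $c$ and $C$, with or without subscripts, are positive absolute constants.

**Items and Comparisons.** Items are drawn i.i.d. from a distribution $\mathcal D$ on $\mathbb R^d$, where $d\ge2$. As in [1], $\mathcal D$ is absolutely continuous and its density is positive on some open set. A *comparison* is the difference $z$ of two independent items, and $\mu$ denotes its law. Hyperplanes through the origin are $\mu$-null, and nonempty open cones have positive measure. We ignore null sets.

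**Scoring Vectors and Agreement.** A *rule* $\theta\in S^{d-1}$ decides $z$ by the sign of $\langle\theta,z\rangle$. Define
$$\Delta(\xi,\theta)=\mu\{z:\operatorname{sign}\langle \xi,z\rangle\ne\operatorname{sign}\langle\theta,z\rangle\},\qquad u(\xi,\theta)=1-\Delta(\xi,\theta)=\Delta(-\xi,\theta).$$
Then $\Delta$ is a continuous metric on $S^{d-1}$. Moving $\theta$ toward $\xi$ along a great circle only enlarges the set on which they agree. Hence $\Delta(\xi,\cdot)$ increases strictly from $0$ to $1$ along each half-circle from $\xi$ to $-\xi$. If $\mathcal D$ is spherically symmetric, $\Delta$ is the angle divided by $\pi$ [1, 2].

**Voter Types and Groups.** A *profile* consists of finitely many types $\theta^{(i)}\in S^{d-1}$ with positive weights $\alpha_i$ summing to $1$. We write $u_i=u(\theta^{(i)},\theta)$ for type $i$'s agreement with the output $\theta$. A *group* $S$ of types has weight $\alpha(S)=\sum_{i\in S}\alpha_i$. Its average agreement and its *spread* are
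$$\bar u_S=\sum_{i\in S}\frac{\alpha_i}{\alpha(S)}\,u_i,\qquad \rho(S)=\min_{\xi}\sum_{i\in S}\frac{\alpha_i}{\alpha(S)}\,\Delta(\theta^{(i)},\xi).$$

**Definition 2.1 (Long-Run IP Level).** $\text{long-IP}(\theta)=\min_i u_i/\alpha_i$.

By linearity of expectation, this is the long-run IP level of [1] for every batch size.

**Learners.** A *$k$-comparison learner* samples $N$ voters independently according to the weights. Each voter answers $k$ fresh comparisons drawn from $\mu$, and the learner then outputs one rule. It may randomize and it knows $\mathcal D$, which involves no preference data. It is told nothing else about the profile. The case $k=1$ is pooled data.

### 2.1 Preliminaries

Pooled data reveals at most the fraction $p(z)$ of voters who answer $z$ positively. Two limitations follow, both based on the antipodal example of [3].

**Proposition 2.2.** *For every $\mathcal D$, every mechanism that is a deterministic function of $p$ has IP level $0$ on some profile.*

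*Proof.* Let $\theta$ be its output when $p\equiv\frac12$. The profile with types $\theta$ and $-\theta$ of equal weight has $p\equiv\frac12$, and its second type gets agreement $0$. ∎

**Proposition 2.3.** *Let $\mathcal D$ be spherically symmetric, let $0\le t\le\sqrt d$, and let $g$ be standard normal. For every one-comparison learner, with any number of voters, there is a profile on which*
$$\Pr\Big[\text{long-IP}(\theta)\le 1-\frac{t}{3\sqrt d}\Big]\ge\Pr[g\ge t].$$

The proof is in Appendix B.

## 3 One Comparison per Voter Gives Nearly Exact Proportionality

The loss in Proposition 2.3 turns out to be the whole price of pooling, even without spherical symmetry.

**Theorem 3.1 (Main Result).** *For every $\mathcal D$ and $\delta\in(0,1)$, there is a one-comparison learner using $O(d^3)$ voters such that, on every profile, the following hold with probability at least $1-\delta$:*

1. $\text{long-IP}(\theta)\ge 1-C\sqrt{\log(2/\delta)/d}$.
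2. *Every group $S$ has* $\bar u_S\ge\alpha(S)-4\sqrt{\rho(S)}-C\sqrt{\log(2/\delta)/d}$.

Taking $t$ of order $\sqrt{\log(1/\delta)}$ in Proposition 2.3 shows that, for $\delta\le 1/4$, part 1 is optimal up to the constant whenever it is nontrivial.

To see the idea, suppose that a rule $\psi$ has the support of a $1-r$ majority. If we could reverse each of its decisions independently with probability $r$, the majority would get $1-r$ and everyone else at least $r$. A linear rule has only $d-1$ degrees of freedom, so it cannot make independent decisions. It can nevertheless deliver almost the same guarantee.

**Theorem 3.2 (Perturbation Theorem).** *Let $d\ge3$, let $\psi,\varphi\in S^{d-1}$, and let $0<r\le\frac12$. For every $\mathcal D$ there is a random rule $\theta$ such that:*

- *(a) $u(\psi,\theta)\ge1-r$ and $u(\varphi,\theta)\ge r$ always;*
- *(b) for every $\xi\in S^{d-1}$ and $\tau\in(0,1]$,*
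$$\Pr[\,u(\xi,\theta)<\tau r\,]\le C_0\,\tau\,e^{-c_0(1-\tau)^2d}.$$

The rule $\varphi$ is needed only in Section 4. Until then we take $\varphi=\psi$. The exponential factor in (b) comes from the following lemma.

**Lemma 3.3 (Concentration on Odd Spheres).** *Let $\ell\ge1$, and let $v\mapsto h_v$ be a continuous map from $S^\ell$ to the unit ball of a real Hilbert space, with $h_{-v}=-h_v$. There is a probability measure $\nu$ on $S^\ell$ such that*
$$\int\exp\big(c_1\ell\,\langle f,h_v\rangle^2\big)\,d\nu(v)\le2\qquad\text{whenever }\|f\|\le1.$$

*Proof Sketch of Theorem 3.2.* For each direction $v\perp\psi$, move from $\psi$ until a set $A_v$ of comparisons with measure $r$ has been reversed. Opposite directions reverse disjoint sets. A voter's agreement can therefore fall below $r$ only by as much as the voter favors $A_{-v}$ over $A_v$. This quantity is odd in $v$, so Lemma 3.3 makes it small with high probability. A final random step of length at most $r/\sqrt d$ supplies the factor $\tau$, which permits a union bound over arbitrarily many small types. ∎

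The learner of Theorem 3.1 picks the rule $\psi$ whose support against its strongest challenger is largest. It sets $r$ just above the corresponding opposition, capped at $\frac12$, and applies Theorem 3.2. Full proofs are in Appendix C.

Theorem 3.2 has two further consequences. The first is that when no type is large, any rule is close to a proportional one.

**Corollary 3.4 (Repair).** *Let $d\ge3$, $0<r\le\frac12$, and $t\in(0,1)$, and suppose that all $\alpha_i\le(1-t)r$. Perturbing any rule $\psi$ by Theorem 3.2 costs each voter at most $r$ in agreement, and gives $\text{long-IP}(\theta)\ge1$ with probability at least $1-(C_0/r)e^{-c_0t^2d}$.*

*Proof.* Apply (a) with the triangle inequality, and sum (b) over types with $\tau=\alpha_i/r$. ∎

The second is that small types can be promised far more than their share.

**Corollary 3.5 (The Guarantee for Small Types).** *For $d\ge3$ and every $\mathcal D$, there is a random rule, independent of the profile, with the following property. For every profile and $\delta\in(0,1)$, with probability at least $1-\delta$ all types have*
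$$u_i\ge c\,(\delta\alpha_i)^{C/d}.$$
*Conversely, for every $\mathcal D$ there are profiles with arbitrarily small equal weights $\alpha$ in which every rule gives some type agreement at most $C\alpha^{1/d}$.*

## 4 The Possibility of Exact Proportionality with Two Comparisons

The loss of order $1/\sqrt d$ comes from types whose weight is close to $r$, since Theorem 3.2(b) leaves them no slack. A second comparison is enough to find these types.

**Theorem 4.1 (Main Result).** *For $d\ge3$, every $\mathcal D$, and all $\varepsilon,\delta\in(0,1)$, there is a two-comparison learner using $O\big((d+\log(1/\delta))/\varepsilon^6\big)$ voters such that, on every profile,*
$$\Pr[\,\text{long-IP}(\theta)\ge1-\varepsilon\,]\ge1-\delta-Ce^{-cd}.$$

*Proof Sketch.* Score each rule by the smallest probability that a voter agrees with it on two comparisons drawn from prescribed regions. This score bounds the weight of any type at that rule. Two comparisons can tell any three distinct rules apart, so the scores of three well-separated rules sum to at most $1$. Thus every type far from the two best candidates $\psi$ and $\varphi$ has weight at most $\frac34r$. Theorem 3.2(a) serves the two candidates, and (b) serves everyone else. ∎

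In the setting of [1], a simpler learner works in every dimension. It neither randomizes nor needs to know $\mathcal D$.

**Theorem 4.2 (Learning the Angular Mean's Guarantee).** *Let $d\ge2$, and let $\mathcal D$ be an invertible linear image of a spherically symmetric distribution. Ask two comparisons of each of $O\big((d+\log(1/\delta))/\varepsilon^4\big)$ voters. Let $\theta$ minimize the number of voters both of whose answers it contradicts. With probability at least $1-\delta$, all types have $u_i\ge\alpha_i-2\varepsilon$.*

Both proofs are in Appendix D.

**Remark 4.3 (Per-Batch IP).** For any fixed rule, Theorem 4.5 of [1] bounds the gap between per-batch and long-run IP by $O(\sqrt{\log(n)/m})/\min_i\alpha_i$, for $n$ types and batch size $m$. So Theorems 3.1 and 4.1 carry over to per-batch IP with this additional loss.

## 5 Discussion

In high dimension, pooled comparisons contain almost all the information that proportionality requires. What a deterministic pipeline lacks is a calibrated random perturbation, and one more comparison per voter removes the remaining loss.

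These results have limits. We have not optimized constants, and Theorems 3.1 and 4.1 are informative only for large $d$. The measure in Lemma 3.3 comes from a separation argument, and we do not claim that any of our learners runs in polynomial time. We assume that voters answer without noise. Finally, the learned rules need not be Pareto efficient. An efficient sampler for Theorem 3.2, and the number of comparisons needed for proportionality together with efficiency, are the natural next questions.

## A General-Use Appendix Results

### A.1 Cited Tools

- **Borsuk–Ulam.** Every continuous odd map $S^\ell\to\mathbb R^\ell$ has a zero.
- **$M^*$ bound** [10; 11, Theorem 9.4.2]. Let $K\ni0$ be a bounded subset of a Euclidean space $V$, and let $g$ be standard Gaussian in $V$. For each $\ell\ge1$ there is a linear map $G:V\to\mathbb R^\ell$ such that every $y\in K\cap\ker G$ has $\|y\|\le C_*\,\mathbb E\sup_{y'\in K}\langle y',g\rangle/\sqrt\ell$.
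- **VC inequality** [11, Chapter 8]. For a class of events of VC dimension $O(d)$, a sample of size $O((d+\log(1/\delta))/\beta^2)$ estimates all their probabilities within $\beta$, with probability at least $1-\delta$. Fixed Boolean combinations of boundedly many halfspace conditions in $\mathbb R^d$ form such a class.
- **Packing bound** [14]. A $\tau$-separated set in $(S^{d-1},\Delta)$ has at most $e(d+1)(2e/\tau)^d\le(C/\tau)^d$ points.

### A.2 Support Scores

A *region* is the set of comparisons on which one rule disagrees with both of two others, which may coincide. The disagreement set of two rules is a region, and so is the whole space.

For $k\in\{1,2\}$, let $s(\xi;T_1,\dots,T_k)$ be the probability that a random voter agrees with $\xi$ on all of $z_1,\dots,z_k$, where the $z_j$ are drawn independently from $\mu$ conditioned on $T_j$. Define
$$w_k(\xi,\gamma)=\inf\{s(\xi;T_1,\dots,T_k):\ T_j\text{ regions with }\mu(T_j)\ge\gamma\}.$$

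**Lemma A.1.** *For $k\in\{1,2\}$ and $\gamma,\gamma'\in(0,1]$:*

1. $w_k(\theta^{(i)},\gamma)\ge\alpha_i$.
2. $\sum_i\alpha_i\Delta(\theta^{(i)},\xi)\le1-w_k(\xi,\gamma)$.
3. *If $\Delta(\xi,\zeta)\ge\max\{\gamma,\gamma'\}$, then $w_k(\xi,\gamma)+w_k(\zeta,\gamma')\le1$.*
4. *If $\xi_1,\xi_2,\xi_3$ have pairwise distances at least $2\gamma$, then $\sum_jw_2(\xi_j,\gamma)\le1$.*
5. *From $O((d+\log(1/\delta))/\varepsilon^{2k+2})$ voters, a $k$-comparison learner obtains estimates $\hat w_k\in[0,1]$ such that, with probability at least $1-\delta$, $|\hat w_k(\xi,\gamma)-w_k(\xi,\gamma)|\le\varepsilon$ for all $\xi$ and all $\gamma\ge\varepsilon$.*

*Proof.* (1) Type $i$ always agrees with $\theta^{(i)}$.

(2) Taking every $T_j$ to be the whole space gives $w_k(\xi,\gamma)\le\sum_i\alpha_iu(\theta^{(i)},\xi)^k\le\sum_i\alpha_iu(\theta^{(i)},\xi)$.

(3) Take every $T_j$ to be the disagreement set of $\xi$ and $\zeta$. There, no voter agrees with both.

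(4) Let $T_j$ be the region where $\xi_j$ disagrees with the other two rules. For $j\ne j'$ we have $\mu(T_j)+\mu(T_{j'})=\Delta(\xi_j,\xi_{j'})\ge2\gamma$. So two of these regions, say $T_1$ and $T_2$, have measure at least $\gamma$. On any pair in $T_1\times T_2$ the three rules give three different pairs of answers, and a voter matches at most one of them.

(5) Consider the event that $z_j\in T_j$ and the voter agrees with $\xi$ on $z_j$, for all $j\le k$. Its probability is $s(\xi;T_1,\dots,T_k)\prod_j\mu(T_j)$. Apply the VC inequality with $\beta=\varepsilon^{k+1}$, divide by the known product $\prod_j\mu(T_j)\ge\varepsilon^k$, take infima, and truncate to $[0,1]$. ∎

The learners below maximize these estimates only approximately. Their choices can be restricted to fine finite grids, which settles measurability and affects only constants.

## B Appendix for Section 2

**Proof of Proposition 2.3.** Draw $\xi$ uniformly from $S^{d-1}$, and give the types $\xi$ and $-\xi$ weight $\frac12$ each. Every answer is a fair coin, so the output $\theta$ is independent of $\xi$. Moreover,
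$$\text{long-IP}(\theta)=1-\tfrac2\pi\,|\arcsin\langle\theta,\xi\rangle|\le1-\tfrac2\pi\,|\langle\theta,\xi\rangle|.$$
The inner product is distributed as $g_1/\|(g_1,\dots,g_d)\|$ for independent standard normals $g_j$. By Markov's inequality and independence, the event that $|g_1|\ge t$ and $\sum_{j\ge2}g_j^2\le2d$ has probability at least $\Pr[g\ge t]$. On this event the ratio has absolute value at least $t/\sqrt{3d}$. Since $2/(\pi\sqrt3)>1/3$, the claim holds on average over $\xi$, and hence for some $\xi$. ∎

## C Appendix for Section 3

### C.1 Proof of Lemma 3.3

Put $\lambda=3C_*/\sqrt\ell$, and for $\|f\|\le1$ let $E_f(v)=\exp(\langle f,h_v\rangle^2/\lambda^2)$.

**Step 1: Every convex combination $\sum_j\pi_jE_{f_j}$ is at most $2$ somewhere.** We may assume that all $\pi_j>0$ and that the span $V$ of the $f_j$ is nonzero. Projecting $h_v$ onto $V$ changes none of the inner products, so assume $h_v\in V$. On $V$, define the Orlicz norm
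$$|h|=\inf\Big\{b>0:\sum_j\pi_j\exp\big(\langle f_j,h\rangle^2/b^2\big)\le2\Big\}.$$
We must find $v$ with $|h_v|\le\lambda$.

Let $g$ be standard Gaussian in $V$, and let $Z=\sum_j\pi_j\exp(\langle f_j,g\rangle^2/4)$. Then $Z\ge1$ and $\mathbb EZ\le\sqrt2$. Jensen's inequality gives
$$\sum_j\pi_j\exp\big(\langle f_j,g\rangle^2/(4Z)\big)\le Z^{1/Z}<2.$$
Hence $|g|\le2\sqrt Z$ and $\mathbb E|g|<3$.

Let $K$ be the unit ball of the dual norm, so that $|h|=\max_{y\in K}\langle y,h\rangle$. By the $M^*$ bound, there is a linear map $G:V\to\mathbb R^\ell$ with $\|y\|\le\lambda$ for all $y\in K\cap\ker G$.

Suppose that $|h_v|>\lambda$ for all $v$. By compactness, there are $y_1,\dots,y_J\in K$ such that every $v$ has $\langle y_j,h_v\rangle>\lambda$ for some $j$. Define
$$a_j(v)=\operatorname{sign}(\langle y_j,h_v\rangle)\,\big(|\langle y_j,h_v\rangle|-\lambda\big)_+,\qquad y(v)=\frac{\sum_ja_j(v)\,y_j}{\sum_j|a_j(v)|}.$$
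The map $y$ is continuous and odd, and it takes values in the symmetric convex set $K$. Also $\|y(v)\|\ge\langle y(v),h_v\rangle>\lambda$. By Borsuk–Ulam, $Gy(v)=0$ for some $v$, which contradicts the choice of $G$.

**Step 2: Separation.** By Step 1, the convex hull of the functions $E_f$ is disjoint from the open convex set $U=\{E\in C(S^\ell):\min E>2\}$. The Hahn–Banach theorem gives a nonzero continuous linear functional $\Lambda$ with $\Lambda(E_f)\le\Lambda(E)$ for all $\|f\|\le1$ and $E\in U$.

Since $U$ is closed under adding nonnegative functions, $\Lambda$ is positive. After scaling, it is therefore integration against a probability measure $\nu$. Letting $E$ be a constant that decreases to $2$ gives $\int E_f\,d\nu\le2$. This is the claim, with $c_1=1/(9C_*^2)$. ∎

### C.2 Proof of Theorem 3.2

Let $Q$ be the compact set of rules that satisfy (a).

**Step 1: An odd sphere.** The unit vectors $v\perp\psi$ form a sphere $S^{d-2}$. Write $\theta(t,v)=\psi\cos t+v\sin t$. The distance $\Delta(\psi,\theta(t,v))$ is jointly continuous and strictly increasing in $t\in[0,\pi]$. So it equals $r$ at a unique $t(v)\in(0,\pi)$, which depends continuously on $v$. Put $\theta_v=\theta(t(v),v)$, and let $A_v$ be the set where $\theta_v$ and $\psi$ disagree.

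With $q(z)=\langle v,z\rangle/\langle\psi,z\rangle$, we have
$$A_v=\{q<-\cot t(v)\},\qquad A_{-v}=\{q>\cot t(-v)\}.$$
These are a lower tail and an upper tail of the same function, each of measure $r\le\frac12$, so they are disjoint up to a null set. Therefore
$$h_v=\frac{\mathbf 1_{A_v}-\mathbf 1_{A_{-v}}}{\sqrt{2r}}$$
is a unit vector in $L^2(\mu)$, and it is odd in $v$. It is continuous in $v$ because $\|\mathbf 1_{A_v}-\mathbf 1_{A_{v'}}\|^2=\Delta(\theta_v,\theta_{v'})$.

For a rule $\xi$, let $B$ be the set where $\xi$ agrees with $\psi$, and put $f_\xi=\mathbf 1_B/\sqrt{2r}$. Then
$$u(\xi,\theta_v)=\mu(B\setminus A_v)+r-\mu(B\cap A_v)\ \ge\ r+\mu(B\cap A_{-v})-\mu(B\cap A_v)=r-2r\langle f_\xi,h_v\rangle. \tag{1}$$

**Step 2: A concentrated point of $Q$.** Draw $v$ from the measure of Lemma 3.3, with $\ell=d-2\ge d/3$. If $\langle f_\varphi,h_v\rangle>0$, replace $v$ by $-v$. By (1), the rule $\theta_0=\theta_v$ then lies in $Q$.

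We claim that, with $c_2=c_1/12$,
$$\Pr[\,u(\xi,\theta_0)<(1-t)r\,]\le2e^{-c_2t^2d}\qquad\text{for all }\xi\text{ and }t\ge0. \tag{2}$$
If $\mu(B)\ge2r$, then $u(\xi,\theta_0)\ge\mu(B)-r\ge r$ always. Otherwise $\|f_\xi\|\le1$, and by (1) the event in (2) forces $|\langle f_\xi,h_v\rangle|>t/2$. This absolute value is unaffected by the change of sign, so Markov's inequality and Lemma 3.3 give (2).

**Step 3: $Q$ is connected.** If $\varphi=-\psi$, then $Q=\{\theta_v\}$ is a continuous image of $S^{d-2}$, which is connected because $d\ge3$.

Otherwise, define a continuous map $R$ on $S^{d-1}\setminus\{-\psi\}$ by $R(\theta(t,v))=\theta(\min\{t,t(v)\},v)$. It fixes the rules within distance $r$ of $\psi$, and moves all others toward $\psi$ until their distance is $r$. Consider
$$\sigma(\xi)=u(\psi,\xi)+u(\varphi,\xi)=\Delta(\psi,\varphi)+2\mu\{z:\psi,\varphi,\xi\text{ all agree on }z\}.$$
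This does not decrease when $\xi$ moves toward $\psi$ or toward $\varphi$.

Take $\theta\in Q$. Then $\sigma(\theta)\ge1$ and $\theta\ne-\varphi$. Every $\xi$ on the short arc from $\theta$ to $\varphi$ has $u(\varphi,\xi)\ge r$ and $\sigma(\xi)\ge1$. The arc avoids $-\psi$, because $\sigma(-\psi)=\Delta(\psi,\varphi)<1$.

For such $\xi$, we check that $R(\xi)\in Q$. This is immediate if $R(\xi)=\xi$. If not, then $u(\psi,R(\xi))=1-r$ and $\sigma(R(\xi))\ge1$, so $u(\varphi,R(\xi))\ge r$. Thus $R$ maps the arc to a path in $Q$ from $\theta$ to $R(\varphi)$, and the endpoint $R(\varphi)$ does not depend on $\theta$.

**Step 4: A small random step.** The odd continuous function $v\mapsto\langle f_\varphi,h_v\rangle$ has a zero $v$ on $S^{d-2}$. By (1), both $\theta_v$ and $\theta_{-v}$ lie in $Q$. They are at distance $2r$, so one of them is at distance at least $r$ from $\theta_0$. By Step 3, $Q$ therefore contains points at every distance in $[0,r]$ from $\theta_0$.

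Draw $L$ uniformly from $[0,r/\sqrt d]$, independently of $\theta_0$, and output a point $\theta\in Q$ with $\Delta(\theta_0,\theta)=L$. The admissible triples $(\theta_0,L,\theta)$ form a compact set, so this choice can be made measurably. Part (a) holds because $\theta\in Q$.

For (b), put $u_0=u(\xi,\theta_0)$. The triangle inequality gives $u(\xi,\theta)=\Delta(-\xi,\theta)\ge|u_0-L|$. So $u(\xi,\theta)<\tau r$ requires both
$$u_0<(\tau+d^{-1/2})r\qquad\text{and}\qquad|L-u_0|<\tau r.$$
Given $\theta_0$, the second event has probability at most $\min\{1,2\tau\sqrt d\}$. To bound the first, apply (2) with $t=(1-\tau-d^{-1/2})_+$, which satisfies $t^2\ge(1-\tau)^2/2-1/d$. We obtain
$$\Pr[\,u(\xi,\theta)<\tau r\,]\le2e^{c_2}\,e^{-c_2(1-\tau)^2d/2}\min\{1,2\tau\sqrt d\}.$$
If $\tau\ge\frac12$, the minimum is at most $2\tau$. If $\tau<\frac12$, then $\sqrt d\,e^{-c_2(1-\tau)^2d/4}\le\sqrt d\,e^{-c_2d/16}$ is bounded by an absolute constant. In both cases (b) follows, with $c_0=c_2/4$ and a suitable $C_0\ge1$. ∎

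### C.3 Proof of Theorem 3.1

We first apply Theorem 3.2 to all types at once.

**Lemma C.1.** *Draw $\theta$ from Theorem 3.2. Suppose that $r=\frac12$, or that $r\ge1-w_k(\psi,\gamma)$ for some $k$ and $\gamma$. Then for $t\in(0,1)$,*
$$\Pr\big[\exists i:\ u_i<\min\{\alpha_i,(1-t)r\}\big]\le4C_0e^{-c_0t^2d},$$
$$\mathbb E\sum_i\alpha_i\big((1-t)r-u_i\big)_+\le\frac{4C_0r^2e^{-c_0t^2d}}{\sqrt{c_0d}}.$$

*Proof.* Call $i$ *exposed* if $u(\theta^{(i)},\psi)<2r$. All other types have $u_i\ge r$ always.

The exposed types have total weight at most $4r$. This is trivial if $r\ge\frac14$. If $r<\frac14$, every exposed type is at distance more than $\frac12$ from $\psi$, so Lemma A.1(2) bounds their weight by $2r$.

For the first claim, sum Theorem 3.2(b) over exposed types, with $\tau=\min\{\alpha_i/r,1-t\}$. For the second, sum over exposed types the bound
$$\mathbb E\big((1-t)r-u_i\big)_+=r\int_0^{1-t}\Pr[u_i<\tau r]\,d\tau\le C_0r\int_t^\infty e^{-c_0s^2d}\,ds\le\frac{C_0r\,e^{-c_0t^2d}}{\sqrt{c_0d}}.\qquad∎$$

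**The learner.** Let $\varepsilon=C_1\sqrt{\log(2/\delta)/d}$, where $C_1$ is a large constant. We prove the theorem with $C=36C_1$, so we may assume $\varepsilon<1/36$. Then $d\ge3$ and $\log(2/\delta)\le d$. By Lemma A.1(5), $O(d/\varepsilon^4)=O(d^3)$ voters give estimates $\hat w_1$ that are accurate within $\varepsilon$, with probability at least $1-\delta/3$. Assume that they are.

The learner chooses $\psi\in S^{d-1}$ and $\gamma\in[\varepsilon,\frac14]$ to maximize $\hat w_1(\psi,\gamma)-\gamma$ within $\varepsilon$. It sets
$$r=\min\{\tfrac12,\ 1-\hat w_1(\psi,\gamma)+3\varepsilon\}$$
and draws $\theta$ from Theorem 3.2 with $\varphi=\psi$.

Write $w=w_1(\psi,\gamma)$. Then $r\ge3\varepsilon$ and $1-r\ge w-4\varepsilon$. If $r<\frac12$, then $r\ge1-w+2\varepsilon$. Also,
$$w-\gamma\ge w_1(\xi,\gamma')-\gamma'-3\varepsilon\qquad\text{for all }\xi\text{ and all }\gamma'\in[\varepsilon,\tfrac14]. \tag{3}$$

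Apply Lemma C.1 with $t=\varepsilon/r\ge2\varepsilon$, and use Markov's inequality on its second bound. For $C_1$ large enough, we have $4C_0e^{-4c_0\varepsilon^2d}\le\delta/3$ and $\varepsilon\sqrt{c_0d}\ge1$. So, outside an event of probability at most $2\delta/3$,
$$u_i\ge\min\{\alpha_i,r-\varepsilon\}\ \text{ for all }i,\qquad\sum_i\alpha_i(r-\varepsilon-u_i)_+\le r^2\varepsilon. \tag{4}$$
Assume (4) from now on.

**A dichotomy.** Fix a rule $\xi$ and $\gamma'\in[\varepsilon,\frac14]$, and put $a=w_1(\xi,\gamma')$.

- *Near case:* $\Delta(\xi,\psi)<\max\{\gamma,\gamma'\}$. Then $u(\xi,\theta)\ge1-r-\max\{\gamma,\gamma'\}$. Using $r\le\frac12$ for one bound and (3) for the other,
$$u(\xi,\theta)\ge\max\{\tfrac14,\ a-2\gamma'-7\varepsilon\}.$$
- *Far case:* otherwise. Lemma A.1(3) gives $a\le1-w$. If $r<\frac12$, this implies $a\le r-2\varepsilon$. If $r=\frac12$, combining it with (3) gives $a\le r+(\gamma'+3\varepsilon)/2$.

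**Part 1.** Take $\xi=\theta^{(i)}$ and $\gamma'=\varepsilon$, so that $a\ge\alpha_i$.

In the near case, $u_i\ge\max\{\frac14,\alpha_i-9\varepsilon\}\ge(1-36\varepsilon)\alpha_i$. In the far case with $r<\frac12$, (4) gives $u_i\ge\alpha_i$. In the far case with $r=\frac12$, we have $\alpha_i\le\frac12+2\varepsilon$, so (4) gives $u_i\ge\min\{\alpha_i,\frac12-\varepsilon\}\ge(1-6\varepsilon)\alpha_i$.

**Part 2.** Let $S$ have weight $\alpha$ and spread $\rho$, attained at $\xi$. The claim is trivial unless $\alpha\ge\varepsilon$ and $\sqrt\rho\le\frac14$. Take $\gamma'=\max\{\varepsilon,\sqrt\rho\}$. Every region $T$ of measure at least $\gamma'$ satisfies
$$s(\xi;T)\ge\sum_{i\in S}\alpha_i\big(1-\Delta(\theta^{(i)},\xi)/\gamma'\big)\ge\alpha-\sqrt\rho,$$
so $a\ge\alpha-\sqrt\rho$.

In the near case, $\bar u_S\ge u(\xi,\theta)-\rho\ge\alpha-4\sqrt\rho-9\varepsilon$.

In the far case, $\alpha\le r+2\sqrt\rho+2\varepsilon$. By (4),
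$$\bar u_S\ge r-\varepsilon-r^2\varepsilon/\alpha\ge\min\{\alpha,r\}-2\varepsilon.$$
The last inequality is clear for $\alpha\ge r$. For $\varepsilon\le\alpha\le r$, it holds because the convex function $\alpha\mapsto\alpha+r^2\varepsilon/\alpha$ is at most $r+\varepsilon$ at both endpoints. Hence $\bar u_S\ge\alpha-2\sqrt\rho-4\varepsilon$. ∎

### C.4 Proof of Corollary 3.5

Choose $d_0$ such that $C_0e^{-c_0d/4}\le e^{-c_0d/8}$ for all $d\ge d_0$. If $3\le d<d_0$, apply Theorem 3.2 with $r=\frac12$ and $\tau=\delta\alpha_i/C_0$. A union bound gives $u_i\ge\delta\alpha_i/(2C_0)$ for all $i$, which suffices when $C\ge d_0$.

For $d\ge d_0$, put $r_j=8^{-j}/2$ and start from any rule $\theta_{-1}$. For $j=0,1,\dots$, round $\theta_{j-1}$ to a fixed finite $r_j$-net, and perturb the result by Theorem 3.2 with radius $r_j$ to obtain $\theta_j$. Step $j$ has length at most $2r_j$, so the sequence converges to a rule $\theta$ with $\Delta(\theta_j,\theta)\le r_j/3$.

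If $u(\xi,\theta)<r_J/6$, then $u(\xi,\theta_j)<r_j/2$ for every $j\le J$. Each of these events has conditional probability at most $e^{-c_0d/8}$ given the past. Hence
$$\Pr[\,u(\xi,\theta)<8^{-J}/12\,]\le e^{-c_0d(J+1)/8}.$$
For type $i$, take $J=\lfloor8\log(1/(\delta\alpha_i))/(c_0d)\rfloor$. The right side is then at most $\delta\alpha_i$, and $8^{-J}\ge(\delta\alpha_i)^{C/d}$. A union bound finishes the first claim.

For the converse, give equal weight $\alpha$ to the points of a maximal $\tau$-separated set. The packing bound gives $\tau\le C\alpha^{1/d}$, and $\alpha\to0$ as $\tau\to0$. For every $\theta$, some type lies within $\tau$ of $-\theta$, and this type has agreement at most $\tau$. ∎

## D Appendix for Section 4

### D.1 Proof of Theorem 4.1

It suffices to reach IP level $1-30\varepsilon$ for $\varepsilon\le1/48$. Write $w(\xi)=w_2(\xi,\varepsilon)$. By Lemma A.1(5), outside an event of probability at most $\delta$, the estimates $\hat w$ are accurate within $\varepsilon$. Assume that they are.

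The learner chooses $\psi$ to maximize $\hat w$ within $\varepsilon$. Among the rules at distance at least $2\varepsilon$ from $\psi$, it chooses $\varphi$ to maximize $\hat w$ within $\varepsilon$. It sets
$$r=\min\{\tfrac12,\ 1-\hat w(\psi)+4\varepsilon\}$$
and draws $\theta$ from Theorem 3.2. These choices ensure the following:

- $w(\xi)\le w(\psi)+3\varepsilon$ for all $\xi$.
- $w(\xi)\le w(\varphi)+3\varepsilon$ whenever $\Delta(\xi,\psi)\ge2\varepsilon$.
- $1-r\ge w(\psi)-5\varepsilon$, and if $r<\frac12$ then $r\ge1-w(\psi)+3\varepsilon$.

Fix a type $i$ and put $a=w(\theta^{(i)})\ge\alpha_i$.

**Case 1: $\Delta(\theta^{(i)},\psi)<2\varepsilon$.** By Theorem 3.2(a),
$$u_i\ge1-r-2\varepsilon\ge\max\{\tfrac13,\ \alpha_i-10\varepsilon\}\ge(1-30\varepsilon)\alpha_i.$$

**Case 2: $\Delta(\theta^{(i)},\psi)\ge2\varepsilon$ and $\Delta(\theta^{(i)},\varphi)<2\varepsilon$.** By Theorem 3.2(a), $u_i\ge r-2\varepsilon$. By Lemma A.1(3), $a\le1-w(\psi)$. If $r<\frac12$, it follows that $u_i\ge a\ge\alpha_i$. If $r=\frac12$, we use $a\le w(\psi)+3\varepsilon$ to get $\alpha_i\le\frac12+\frac32\varepsilon$, and so $u_i\ge(1-7\varepsilon)\alpha_i$.

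**Case 3: both distances are at least $2\varepsilon$.** Lemma A.1(4) gives $a+w(\psi)+w(\varphi)\le1$. Therefore
$$2a\le1-w(\psi)+3\varepsilon\qquad\text{and}\qquad3a\le1+6\varepsilon.$$
If $r<\frac12$, the first inequality gives $\alpha_i\le r/2$. If $r=\frac12$, the second gives $\alpha_i\le\frac38$. In both cases $\alpha_i\le\frac34r$. By Lemma C.1 with $t=\frac14$, all types in this case simultaneously have $u_i\ge\alpha_i$, except with probability at most $4C_0e^{-c_0d/16}$. ∎

### D.2 Proof of Theorem 4.2

The learner commutes with invertible linear changes of coordinates, so assume that $\mathcal D$ is spherically symmetric. The probability that a rule $\xi$ contradicts both answers of a random voter is
$$F(\xi)=\sum_i\alpha_i\Delta(\xi,\theta^{(i)})^2,$$
which is the angular mean objective divided by $\pi^2$. By the VC inequality, $F(\theta)\le\min F+\varepsilon^2$ with probability at least $1-\delta$. It remains to prove a stable version of Theorem 3.3 of [1], and we use the same move along a great circle as that proof.

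Fix $i$, and write $\alpha=\alpha_i$ and $u=u_i$. We may assume $\alpha>2\varepsilon$. Parametrize a great circle by $\Delta$-arclength as $\theta(t)$, for $t\in\mathbb R$, with $\theta(0)=\theta$ and $\theta(u)=-\theta^{(i)}$.

For every $\xi$, the function $t\mapsto\Delta(\theta(t),\xi)^2-t^2$ is concave. Indeed, in radians and after a shift of the parameter, the distance is $\beta(t)=\arccos(b\cos t)$ for some $|b|\le1$. For $|b|<1$ we have $|\beta'|\le1$ and $\beta\cot\beta\le1$, so
$$(\beta^2)''=2\beta'^2+2\beta\cot\beta\,(1-\beta'^2)\le2.$$
The case $|b|=1$ follows by taking a limit.

Let $t$ be random, equal to $2\alpha$ with probability $\lambda=\varepsilon/(2\alpha+\varepsilon)$ and to $-\varepsilon$ otherwise. Then $\mathbb Et=0$ and $\mathbb Et^2=2\alpha\varepsilon$. By concavity, replacing $\theta$ with $\theta(t)$ increases each type's expected squared distance by at most $2\alpha\varepsilon$.

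Type $i$ does better. It sits at the parameters $u-1$ and $u+1$, so
$$\mathbb E\,\Delta(\theta(t),\theta^{(i)})^2\le\lambda(2\alpha-u-1)^2+(1-\lambda)(1-u-\varepsilon)^2=(1-u)^2+2\alpha\varepsilon-4\lambda(2\alpha-u).$$
Summing over types gives
$$-\varepsilon^2\le\mathbb EF(\theta(t))-F(\theta)\le2\alpha\varepsilon-4\alpha\lambda(2\alpha-u).$$
This rearranges to $4\alpha(2\alpha-u)\le(2\alpha+\varepsilon)^2$. Hence $\alpha-u\le\varepsilon+\varepsilon^2/(4\alpha)\le2\varepsilon$. ∎
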